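\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calf}{\mathcal F}
\newcommand{\calg}{\mathcal G}
\newcommand{\calt}{\mathcal T}
\newcommand{\sfp}{{\sf p}}
\newcommand{\sfq}{{\sf q}}
\newcommand{\ol}{\overline}
\newcommand{\stab}{\overset{d_s(\calg)}{\longrightarrow}}

\begin{document}

\title{A short proof of the limit theorem for quasi-maximum likelihood
and penalized estimators under non-standard conditions\footnote{2020
\textit{Mathematics Subject Classification}: Primary 62F12; Secondary 62E20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
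\maketitle

\noindent{\it Summary}\quad
This note gives a short proof of the general limit theorem of J.~Yoshida and
N.~Yoshida for an estimator that maximizes a random field over a parameter
space whose rescalings converge to a possibly non-conical set. The theorem
asserts that the estimator converges stably, and that it is asymptotically
equivalent to the maximizer of an approximating field. We obtain both
assertions from one inequality, which bounds a test function of either
maximizer by a bounded Lipschitz functional of the approximating field. Beyond
the definition of stable convergence, the tools are the Bolzano--Weierstrass
theorem and Fatou's lemma.

\section{Introduction}

Our aim is to give an elementary proof of the main theorem of Yoshida and
Yoshida \cite[Theorem 2.1]{YY}, with the same hypotheses and conclusions.

In the theory of Ibragimov and Khas'minskii \cite{IK}, the limit law of an
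estimator is read off from the limit $\bbZ$ of the rescaled likelihood ratio
field. If the true value is an interior point, the rescaled estimator
converges to the maximizer of $\bbZ$ on the whole space. If it is a boundary
point, the whole space is replaced by an approximating cone; see Chernoff
\cite{Chernoff}, Self and Liang \cite{SL}, Geyer \cite{Geyer} and Andrews
\cite{Andrews}. The theorem of \cite{YY} allows a general limit $U$ of the
rescaled parameter spaces $U_T$, a nuisance parameter, and stable convergence.
It is the basis of the results of that paper on quasi-maximum likelihood and
penalized estimation.

The idea of our proof is easiest to see on a fixed compact set $K$. Let $f$
and $g$ be continuous on $K$, with $0\le g\le1$. For any $n>0$, every
maximizer $x$ of $f$ satisfies
\begin{equation}\label{idea}
g(x)\ \le\ \max_K\,(g+nf)-\max_K\,nf .
\end{equation}
The right-hand side is a bounded continuous function of $f$, so the definition
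of stable convergence applies to it directly. It tends to $g(x)$ as
$n\to\infty$ if the maximizer is unique. Replacing $g$ by $1-g$ gives a
matching lower bound. Moreover, the bounds depend on $f$ and not on $x$, so
they force any two near-maximizers of the same field to be close. To allow the
domain to vary, we take the supremum of such bounds over all late domains.

Section 2 states the theorem and compares this argument with earlier ones. The
proof, in Section 3, uses no result from \cite{YY}.

\section{General theory}

\subsection{Settings}

We keep the notation of \cite{YY}. Let $\Theta\subset\bbR^\sfp$ and
$\calt\subset\bbR^\sfq$ be measurable sets, and fix $\theta^*\in\Theta$. The
index $T$ runs through a set $\bbT\subset\bbR$ that is unbounded above. For
each $T$, let $\bbH_T$ be a random field on $\Theta\times\calt$ with
continuous paths, defined on a probability space $(\Omega,\calf,P)$. Let
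$\hat\tau_T$ be any $\calt$-valued random variable. The estimator
$\hat\theta_T$ is a $\Theta$-valued random variable that asymptotically
maximizes $\bbH_T(\cdot,\hat\tau_T)$, in the sense that
\begin{equation}\label{max}
P[M_T]\to1,\qquad
M_T=\Big\{\bbH_T(\hat\theta_T,\hat\tau_T)
=\sup_{\theta\in\Theta}\bbH_T(\theta,\hat\tau_T)\Big\}.
\end{equation}
This is the property used in the proof in \cite{YY}. Maximization up to an
error $o_P(1)$ is treated in Remark \ref{rem}.

\subsection{A limit theorem}

Fix deterministic matrices $a_T\in GL(\sfp)$ tending to zero, and put
\begin{gather*}
U_T=\{u\in\bbR^\sfp;\ \theta^*+a_Tu\in\Theta\},\qquad
\hat u_T=a_T^{-1}(\hat\theta_T-\theta^*),\\
\bbZ_T(u,\tau)=\exp\big\{\bbH_T(\theta^*+a_Tu,\tau)-\bbH_T(\theta^*,\tau)\big\}
\qquad(u\in U_T,\ \tau\in\calt).
\end{gather*}
Write $\ol{B_R}=\{x\in\bbR^\sfp;\,|x|\le R\}$, and $A(R)=A\cap\ol{B_R}$ for
$A\subset\bbR^\sfp$. With $A^\delta=\{x;\,d(x,A)<\delta\}$, the limit set is
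\begin{equation}\label{U}
U=\bigcap_{\delta>0}\bigcup_{N=1}^\infty\bigcap_{T\ge N}U_T^{\,\delta}
=\Big\{u\in\bbR^\sfp;\ \lim_{T\to\infty}d(u,U_T)=0\Big\}.
\end{equation}
The origin belongs to $U$ and to every $U_T$.

Let $\bbV_T$ and $\bbZ$ be random elements of $C(\bbR^\sfp)$, equipped with
the topology of locally uniform convergence. The field $\bbZ$ may be defined
on an extension of $(\Omega,\calf,P)$. Fix a $\sigma$-field
$\calg\subset\calf$. Stable convergence $X_T\stab X$ means that
$E[Yg(X_T)]\to E[Yg(X)]$ whenever $g$ is bounded and continuous and $Y$ is
bounded and $\calg$-measurable. The conditions of \cite{YY} are as follows.

\begin{description}
\item[{[A1]}]
$\displaystyle\varlimsup_{R\to\infty}\varlimsup_{T\to\infty}
P\Big[\sup_{u\in U_T,\ |u|\ge R,\ \tau\in\calt}\bbZ_T(u,\tau)\ge1\Big]=0$.

\item[{[A2]}] For each $R>0$, we have $\bbV_T\stab\bbZ$ in $C(\ol{B_R})$, and
\[
e_T(R):=\sup_{u\in U_T(R),\ \tau\in\calt}
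\big|\bbZ_T(u,\tau)-\bbV_T(u)\big|\overset{P}{\longrightarrow}0 .
\]

\item[{[A3]}]
$\displaystyle\bigcap_{N=1}^\infty\ol{\bigcup_{T\ge N}U_T}\subset U$.

\item[{[A4]}] A $U$-valued random variable $\hat u$ is almost surely the
unique maximizer of $\bbZ$ on $U$.

\item[{[A5]}] For some $T_0\in\bbT$, there is a tight family
$\{\hat v_T\}_{T\ge T_0}$ of $U$-valued random variables such that $\hat v_T$
almost surely maximizes $\bbV_T$ on $U$.
\end{description}

\begin{theorem}[Yoshida and Yoshida \cite{YY}]\label{thm}
Conditions {\rm[{\bf A1}]--[{\bf A4}]} imply
\begin{equation}\label{first}
\hat u_T\stab\hat u .
\end{equation}
Together with {\rm[{\bf A5}]}, they also imply
\begin{equation}\label{second}
\hat u_T-\hat v_T=o_P(1).
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
(i) The proof uses [{\bf A1}] only to obtain $\hat u_T=O_P(1)$. It therefore
also gives the version in \cite[Remark 2.2]{YY}, where this property is
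assumed instead of [{\bf A1}].

(ii) In that version, (\ref{max}) can be weakened to
\[
\eta_T:=\sup_{\theta\in\Theta}\bbH_T(\theta,\hat\tau_T)
-\bbH_T(\hat\theta_T,\hat\tau_T)=o_P(1),
\]
as we check at the end of Section 3. With [{\bf A1}] in place of
$\hat u_T=O_P(1)$, this weakening makes the theorem false. Take
$\Theta=[-1,1]$, $\theta^*=0$, $a_T=1/T$, no nuisance parameter, and
$\bbH_T(u/T)=-\min\{u^2,(u-T)^2+1/T\}$. Then [{\bf A1}]--[{\bf A4}] hold with
$\bbV_T(u)=\bbZ(u)=e^{-u^2}$, but $\hat\theta_T=1$ gives $\eta_T=1/T$ and
$\hat u_T=T$.
\end{remark}

\subsection{Relationship to previous studies}

Condition [{\bf A3}] says that $U_T\to U$ in the Painlev\'e--Kuratowski sense.
For trivial $\calg$, the assertion (\ref{first}) is thus essentially the
argmax theorem of van der Vaart \cite[Corollary 5.58]{vdV}, which Cox
\cite{Cox} extended to metric spaces. Neither of these statements includes
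stable convergence or (\ref{second}). We know of two earlier methods for such
results.

The first compares suprema of the field over subsets of the domain and
concludes by the portmanteau theorem; see \cite[Theorem 3.2.2]{vdVW} and
\cite[Section 5.9]{vdV}. Varying domains complicate this method because, as
Cox points out, $U_T\cap F$ need not converge to $U\cap F$ for closed $F$. The
proof in \cite{YY} is of this kind. It establishes separate inclusions for
open and closed sets, and changes the measure to obtain stability. For
(\ref{second}), it first proves joint convergence of $(\bbV_T,\hat v_T)$, by
Prohorov's theorem and a lemma identifying the limit law, and then repeats the
comparison of suprema with random cut-off functions.

The second method reduces the problem to a deterministic one by an almost sure
representation; see Kim and Pollard \cite{KP} and Geyer \cite{Geyer}. To reach
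Theorem \ref{thm} in this way, one changes the measure, extracts a jointly
convergent subsequence of the fields and the maximizers, represents it on a
new probability space, proves a deterministic convergence lemma, and
identifies the limit law.

The proof below keeps only the deterministic step, which is Lemma
\ref{lem}~(ii). A pointwise inequality on the original probability space
replaces the other steps and yields (\ref{first}) and (\ref{second}) together.
We need no portmanteau, Prohorov, representation or extended continuous
mapping theorem, and no change of measure.

The ingredients are classical. The right-hand side of (\ref{idea}) is the
difference quotient in Danskin's theorem \cite{Danskin}, and it resembles the
Pasch--Hausdorff envelopes \cite[Chapter 9]{RW}. The compactness argument in
Lemma \ref{lem} is the usual one for convergence of optimizers
\cite[Chapter 7]{RW}. Passing to a whole tail of the index set is familiar
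from proofs of the extended continuous mapping theorem
\cite[Theorem 1.11.1]{vdVW}. Our contribution is their combination into the
single bound (\ref{key}), which we have not seen elsewhere.

\section{Proof of Theorem \ref{thm}}

Put $U_\infty=U$, and let $S$ range over $\bbT\cup\{\infty\}$. Given a
continuous function $g:\bbR^\sfp\to[0,1]$, a number $R>0$ and an integer
$n\ge R$, define
\begin{equation}\label{G}
G_n(f)=0\vee\sup_{S\ge n}\ \sup_{x\in U_S(R)}
\Big\{g(x)-n\Big(\sup_{U_S(n)}f-f(x)\Big)\Big\}
\end{equation}
for $f$ continuous on $\ol{B_n}$. The difference in parentheses is
non-negative, since $U_S(R)\subset U_S(n)$.

\begin{lemma}\label{lem}
{\rm(i)} $G_n$ is a continuous map from $C(\ol{B_n})$ to $[0,1]$.

{\rm(ii)} Assume {\rm[{\bf A3}]}. If $f\in C(\bbR^\sfp)$ has a unique
maximizer $m$ on $U$, then $\varlimsup_{n\to\infty}G_n(f)\le g(m)$.
\end{lemma}

\begin{proof}
(i) Each expression in braces in (\ref{G}) is at most $1$ and is
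$2n$-Lipschitz in $f$ for the supremum norm. The same is then true of $G_n$.

(ii) Suppose that $G_n(f)>c>g(m)$ for infinitely many $n$. As $c>0$, for these
$n$ we can choose $S_n\ge n$ and $x_n\in U_{S_n}(R)$ at which the expression
in braces exceeds $c$. Then
\[
g(x_n)>c,\qquad f(x_n)>\sup_{U_{S_n}(n)}f-\frac1n .
\]
Pass to a subsequence along which $x_n\to x$. For each $N$, the closed set
$\ol{\bigcup_{T\ge N}U_T}$ contains $U_\infty$ by (\ref{U}), so it contains
$x_n$ for $n\ge N$. Hence $x\in U$ by [{\bf A3}]. Again by (\ref{U}), there
are $m_n\in U_{S_n}$ with $m_n\to m$. For large $n$ we have $|m_n|\le n$, and
so $f(x_n)>f(m_n)-1/n$. In the limit $f(x)\ge f(m)$, which forces $x=m$. This
contradicts $g(x)\ge c>g(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $w_T=\hat v_T$ if [{\bf A5}] is assumed, and $w_T=\hat u_T$ otherwise. On
$M_T$, the point $\hat u_T$ maximizes $\bbZ_T(\cdot,\hat\tau_T)$ on $U_T$, so
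$\bbZ_T(\hat u_T,\hat\tau_T)\ge\bbZ_T(0,\hat\tau_T)=1$. Thus [{\bf A1}] gives
$\hat u_T=O_P(1)$, and the events
$A_{T,R}=M_T\cap\{|\hat u_T|\vee|w_T|\le R\}$ satisfy
\begin{equation}\label{tight}
\lim_{R\to\infty}\varlimsup_{T\to\infty}P[A_{T,R}^c]=0 .
\end{equation}

Fix $g$, $R$ and $n$ as in (\ref{G}), and let $T\ge n$. On $A_{T,R}$ we have
\begin{equation}\label{gap}
\sup_{U_T(n)}\bbV_T-\bbV_T(\hat u_T)\le2e_T(n).
\end{equation}
On this event, the choice $(S,x)=(T,\hat u_T)$ in (\ref{G}) gives
$g(\hat u_T)\le G_n(\bbV_T)+2ne_T(n)$. Under [{\bf A5}], the choice
$(S,x)=(\infty,\hat v_T)$ gives $g(\hat v_T)\le G_n(\bbV_T)$ there as well.
Since $g\le1$ and $G_n\ge0$, for all large $T$ we obtain
\begin{equation}\label{key}
g(\hat u_T)\vee g(w_T)\ \le\
G_n(\bbV_T)+\big(1\wedge2ne_T(n)\big)+1_{A_{T,R}^c}\qquad\text{a.s.}
\end{equation}

Multiply (\ref{key}) by a $\calg$-measurable $Y$ with $0\le Y\le1$ and take
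expectations. By [{\bf A2}] and Lemma \ref{lem}~(i),
\[
\varlimsup_{T\to\infty}E\big[Y\{g(\hat u_T)\vee g(w_T)\}\big]
\le E\big[YG_n(\bbZ)\big]+\varlimsup_{T\to\infty}P[A_{T,R}^c].
\]
By [{\bf A4}], Lemma \ref{lem}~(ii) and Fatou's lemma,
$\varlimsup_nE[YG_n(\bbZ)]\le E[Yg(\hat u)]$. Letting $n\to\infty$ and then
$R\to\infty$, we get the first inequality in
\begin{equation}\label{squeeze}
\varlimsup_{T\to\infty}E\big[Y\{g(\hat u_T)\vee g(w_T)\}\big]
\le E[Yg(\hat u)]
\le\varliminf_{T\to\infty}E\big[Y\{g(\hat u_T)\wedge g(w_T)\}\big].
\end{equation}
The second is the first applied to $1-g$.

It follows from (\ref{squeeze}) that $E[Yg(\hat u_T)]\to E[Yg(\hat u)]$. By
linearity in $g$ and in $Y$, this is (\ref{first}).

Under [{\bf A5}], (\ref{squeeze}) with $Y=1$ gives
$E|g(\hat u_T)-g(\hat v_T)|\to0$. Choose $g$ equal to $(x_i+R)/(2R)$ on
$\ol{B_R}$. Then the $i$-th coordinate of $(\hat u_T-\hat v_T)1_{A_{T,R}}$
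tends to zero in $L^1$, for every $i$ and $R$. With (\ref{tight}), this is
(\ref{second}).
\end{proof}

\begin{proof}[Proof of Remark \ref{rem} (ii)]
Omit $M_T$ from the definition of $A_{T,R}$; then (\ref{tight}) holds by
assumption. Since
$\bbZ_T(\hat u_T,\hat\tau_T)\ge e^{-\eta_T}\sup_{U_T(n)}\bbZ_T(\cdot,\hat\tau_T)$,
the bound (\ref{gap}) remains valid after adding
\[
(1-e^{-\eta_T})\Big(\max_{\ol{B_n}}|\bbV_T|+e_T(n)\Big)
\]
to its right-hand side. This term is $o_P(1)$ by [{\bf A2}], and the rest of
the proof is unchanged.
\end{proof}

\end{document}
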